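\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\hword}{{\mathcal H}_{\rm word}}
\newcommand{\hkword}{{\mathcal H}_{k{\rm -word}}}
\newcommand{\hcomp}{{\mathcal H}_{\rm comp}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Dist}{{\rm Dist}}
\newcommand{\dis}{{\rm dis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\ba}{{\bf a}}

\title[The second-order term of the edit distance]{The second-order term in the edit distance of word-representable and comparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
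Kitaev and Martin determined, up to $o(n^2)$, the maximum edit distance of an $n$-vertex graph from the word-representable, the $k$-word-representable and the comparability graphs. We prove that this distance is $5n^2/36-\Theta(n^{4/3})$ for comparability graphs, and $n^2/4-\Theta(n^{3/2})$ for $k$-word-representable graphs with $k\geq2$ fixed. For word-representable graphs we prove that it falls short of $n^2/8$ by $\Omega(n^{4/3})$ and by $O(n^{7/5}\log^3n)$.

It follows that random graphs, which are extremal to first order, are not extremal to second order for word-representable or comparability graphs. Our examples are built from Denniston graphs and mutually unbiased bases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Word representation of graphs}
A word \emph{represents} a graph if its letters are the vertices and two letters alternate exactly when they are adjacent. This notion is due to Kitaev and Pyatkin~\cite{KP}. Let $\hword$ be the class of graphs that have a representing word, and let $\hkword$ be the class of those represented by a word with $k$ copies of every letter.

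An acyclic orientation is \emph{semi-transitive} if every directed path with adjacent ends spans a clique. Halld\'orsson, Kitaev and Pyatkin~\cite{HKP} proved that a graph lies in $\hword$ if and only if it has such an orientation. In particular, $\hword$ contains all $3$-colorable graphs.

\subsection{Comparability graphs}
Joining every two comparable elements of a finite poset gives a \emph{comparability graph}. These graphs form a subclass $\hcomp$ of $\hword$. All of the classes above are hereditary, that is, closed under taking induced subgraphs.

\subsection{The edit distance in graphs}
For a graph $G$ and a hereditary property $\HH$, let $\Dist(G,\HH)$ be the least number of edge additions and deletions that turn $G$ into a member of $\HH$. Let $\Dist(n,\HH)$ be its maximum over all $n$-vertex graphs $G$. We do not normalize by $\binom n2$.

This parameter was studied by Axenovich, K\'ezdy and Martin~\cite{AKM} and by Alon and Stav~\cite{AS}, who proved that a random graph $G(n,p)$ of suitable density attains the maximum up to $o(n^2)$. Hefty, Horn, Muir and Owens~\cite{HHMO} showed that $\Dist(n,\hword)=\Omega(n^2)$. Kitaev and Martin~\cite{KM} then proved that the values for $\hword$, $\hkword$ and $\hcomp$ are\footnote{The abstract of~\cite{KM} prints $5n^2/32$ for the third value. The theorem there has $\frac5{18}\binom n2$.}
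$$ n^2/8-o(n^2),\qquad n^2/4-o(n^2),\qquad 5n^2/36-o(n^2), $$
respectively. Their lower bounds rest on the regularity lemma and give no polynomial error term, and we know of no later improvement. We sharpen all three results from both sides. Below, $c$ and $C$ are positive absolute constants and $n$ is sufficiently large.

\begin{theorem}\label{thm:word}
We have
$$ \frac{n^2}8-Cn^{7/5}\log^3n\leq\Dist(n,\hword)\leq\frac{n^2}8-cn^{4/3}. $$
\end{theorem}

The two exponents in Theorem~\ref{thm:word} do not match, and we conjecture that $4/3$ is correct. For the other two properties we determine the order of the second term.

\begin{theorem}\label{thm:kword}
For $2\leq k\leq n$,
$$ \frac{n^2}4-C\sqrt{k\log k}\,n^{3/2}\leq\Dist(n,\hkword)\leq\frac{n^2}4-c\sqrt k\,n^{3/2}. $$
\end{theorem}

\begin{theorem}\label{thm:comp}
We have
$$ \frac{5n^2}{36}-Cn^{4/3}\leq\Dist(n,\hcomp)\leq\frac{5n^2}{36}-cn^{4/3}. $$
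\end{theorem}

The exponent $4/3$ comes from discrepancy theory. R\"aty, Sudakov and Tomon~\cite{RST} conjectured, and Janzer, Tomon and Yip~\cite{JTY} proved, that graphs of constant density below $1/2$ have positive discrepancy $\Omega(n^{4/3})$. As noted in~\cite{RST}, the Denniston-type graphs of Davis, Huczynska, Johnson and Polhill~\cite{DHJP} show that this is sharp. Our upper bounds adapt this circle of ideas. Most of the work lies in the lower bounds, which must control every member of the property and not only those arising from a partition into a few parts.

\section{Techniques for bounding the edit distance}\label{sec:tech}

Let $A$ be the adjacency matrix of $G$, and let $e$ and $\bar e$ be its numbers of edges and nonedges. We write $J$ for the all-ones matrix and $\|\cdot\|$ for the Euclidean or operator norm. For a matrix $B$ and vertex sets $X,X'$, put $B(X,X')=\sum_{u\in X,v\in X'}B_{uv}$.

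\subsection{Editing by a perturbed partition}
We use colored regularity graphs (CRGs) of one kind only. Such a CRG $K$ has white vertices $1,\dots,\ell$, and each of its edges is gray or black. A graph \emph{conforms} to $K$ if it has a partition into independent sets $V_1,\dots,V_\ell$ with $V_i$ complete to $V_j$ whenever $ij$ is black.

\begin{lemma}[Janzer--Tomon--Yip~\cite{JTY}]\label{lem:JTY}
Let $M$ be a real symmetric $n\times n$ matrix and let $\lambda\geq0$. If every $n'\times n'$ principal submatrix has an eigenvalue at most $-\lambda$, then $\y^TM\y\leq-\lambda(n-n'+1)$ for some $\y\in[-1,1]^n$.
\end{lemma}

\begin{proof}
We recall their argument. Put $q(\y)=\y^T(M+\lambda I)\y$. Among $\y\in[-1,1]^n$ with $q(\y)\leq0$, choose one with the most coordinates equal to $\pm1$. If $n'$ other coordinates remain, then $q$ is concave along some direction supported on them. One end of the corresponding segment in the cube contradicts the choice of $\y$. Hence $\|\y\|^2\geq n-n'+1$.
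\end{proof}

The eigenvalue estimate in the next proof is a variant of those in~\cite{Bal,Ihr,RST}.

\begin{lemma}\label{lem:edit}
Let $Q$ be the adjacency matrix of the black edges of $K$. Let $\x\pm\ba/6$ be probability vectors in $\RR^\ell$, and suppose that $\alpha=\|\ba\|^2$ and $\beta=-\ba^TQ\ba$ satisfy $0<\alpha<\beta$. Put $M=(\alpha+\beta)A-\beta(J-I)$. For every $\y\in[-1,1]^n$, the graph $G$ can be made to conform to $K$ with at most
$$ \|\x\|^2e+(\x^TQ\x)\,\bar e+\tfrac1{72}\,\y^TM\y $$
edits. If $\bar e\geq n^2/10$, then $\y^TM\y\leq-\Omega(n^{4/3})$ for some such $\y$.
\end{lemma}

\begin{proof}
Choose a random sign $s$. Then place each vertex $v$ independently into a part, using the distribution $\x+sy_v\ba/6$. Delete the edges inside parts and add the nonedges along black edges of $K$. The terms linear in $s$ average to zero, so the displayed quantity is the expected number of edits.

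For the last claim, rescale $M$ so that $\beta=1$. By Lemma~\ref{lem:JTY}, it suffices to show that every principal submatrix $M'$ of order $\lceil0.95n\rceil$ has an eigenvalue at most $-\Omega(n^{1/3})$. Suppose instead that $P=M'+\lambda I\succeq0$ with $1\leq\lambda=o(n^{1/3})$. The entrywise square of $P$ is
$$ -(1-\alpha)M'+\alpha J+(\lambda^2-\alpha)I, $$
which is positive semidefinite by Schur's product theorem. Restricting to vectors with zero sum shows that the second largest eigenvalue of $P$ is $O(\lambda^2)$. As ${\rm tr}\,P\leq\lambda n$, the squares of all eigenvalues but the largest sum to $O(\lambda^3n)=o(n^2)$. So there is a vector $z$ with $\sum_{u,v}(M'_{uv}-z_uz_v)^2=o(n^2)$.

Put $\tau=(1+\alpha)/2$. If $\Omega(n)$ coordinates satisfy $z_u^2\geq\tau$, then $\Omega(n^2)$ products $z_uz_v$ are at least $\tau$, although no entry of $M'$ exceeds $\alpha$. Otherwise all but $o(n^2)$ products are at least $-\tau$, although at least $n^2/10$ entries of $M'$ equal $-1$. Both cases are impossible.
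\end{proof}

\subsection{The gain of a graph}
Let $G$ and $H$ be graphs on the same vertex set $V$. For a nonedge $uv$ of $H$, put $\gamma_{uv}=1$ if $uv\notin E(G)$ and $\gamma_{uv}=-1$ if $uv\in E(G)$. All other entries of the matrix $\gamma$ are $0$. The \emph{gain} of a set $X$ is $\gamma(X)=\gamma(X,X)/2$. Then
\begin{equation}\label{eq:gain}
|E(G)\triangle E(H)|=\bar e-\gamma(V).
\end{equation}
Let $\dis(w,X)$ count the vertices $u\in X$ for which $G$ and $H$ disagree on the pair $wu$. For $w\notin X$ we have
\begin{equation}\label{eq:dis}
\gamma(w,X)=|X\setminus N_G(w)|-\dis(w,X).
\end{equation}
From now on, adjacency refers to $H$ unless $G$ is named, and $e_H(X)$ is the number of edges of $H$ inside $X$.

\subsection{Regular partitions}
The lower bounds in Theorems~\ref{thm:word} and~\ref{thm:comp} follow the stability method, which Alon and Stav~\cite{AS2} applied to edit distances. We consider a sequence of counterexamples and pass to subsequences freely. Thus, at a scale $D$, a set has size either $o(D)$ or $\Omega(D)$. An estimate proved for an arbitrary sequence of vertices holds uniformly over those vertices.

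Let $Y$ be a linearly or circularly ordered set of $\Theta(D)$ vertices. Cut $Y$ into about $1/\eps$ nearly equal intervals, and refine this partition by Szemer\'edi's regularity lemma~\cite{Sz} applied to $H[Y]$. Call a pair of parts \emph{regular} if it is $\eps$-regular and the two parts lie in different intervals. After discarding $O(\eps D)$ vertices, we may assume that the parts have equal size and that each is regular with all but an $O(\eps)$ fraction of the others. We put $\delta=\sqrt\eps$ and let $\eps\to0$ as slowly as required. We will use the following immediate fact.
\begin{enumerate}[(R)]
\item If $(X,X')$ is regular of density at least $\delta$, and $Z\subseteq X$ has $|Z|\geq\eps|X|$, then all but $\eps|X'|$ vertices of $X'$ have a neighbor in $Z$.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:word}}

\subsection{The upper bound}
Let $K$ have six vertices, with gray edges forming the cycle $12\cdots6$ and all other edges black. Orient a graph conforming to $K$ toward the larger index. On a directed path, two vertices whose indices differ by $1$ are consecutive, two whose indices differ by $5$ are the ends, and any other two are adjacent. So the orientation is semi-transitive.

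If $\bar e<n^2/10$, make $G$ complete. Otherwise apply Lemma~\ref{lem:edit} with $\x$ uniform and $\ba=(1,1,0,-1,-1,0)$, for which $\alpha=4$ and $\beta=8$. It gives
$$ \Dist(G,\hword)\leq e/6+\bar e/2-\Omega(n^{4/3}). $$
A random $3$-coloring gives $\Dist(G,\hword)\leq e/3$. The average of these two bounds is $\frac14\binom n2-\Omega(n^{4/3})$.

\subsection{The lower bound}
In this section $B=A-\frac34J$.

\begin{definition}
For $\lambda\geq1$, the graph $G$ is \emph{$\lambda$-uniform} if
\begin{enumerate}[{\rm(U1)}]
\item $B(X,X)\geq-\lambda|X|$ for every vertex set $X$, and
\item whenever $|X|\geq\lambda$ and $0<\eps<1$, at most $\lambda/\eps^5$ vertices $w$ satisfy $|B(w,X)|>\eps|X|$.
\end{enumerate}
\end{definition}

This property passes to induced subgraphs. The next proposition is proved in Appendix~\ref{sec:constr}.

\begin{proposition}\label{prop:word}
There is a $\lambda$-uniform graph on $n$ vertices with $\lambda=O(n^{2/5}\log^2n)$ and $\bar e\geq n^2/8-O(\lambda n)$.
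\end{proposition}

The members of $\hword$ that compete with the complete graph may have their nonedges at any scale. We treat one scale at a time.

\begin{lemma}\label{lem:scale}
There is an absolute constant $C$ with the following property. Let $G$ be $\lambda$-uniform and let $H\in\hword$, both on $V$. Suppose that every vertex $w$ has at most $D$ non-neighbors and satisfies $\gamma(w,V)\geq C\lambda$. Then at most $C\lambda|V|/D$ vertices have more than $D/2$ non-neighbors.
\end{lemma}

The lemma implies the lower bound. Take $G$ from Proposition~\ref{prop:word} and any $H\in\hword$. For $D=n,n/2,n/4,\dots$ in turn, do the following. First delete vertices, one at a time, while some vertex $w$ of the current set $V$ has $\gamma(w,V)<C\lambda$. Then delete all vertices with more than $D/2$ non-neighbors.

Each round lowers the gain by at most $2C\lambda n$, and after $O(\log n)$ rounds no nonedge is left. So the original gain is $O(\lambda n\log n)$, and~\eqref{eq:gain} finishes the proof.

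\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Take a sequence of counterexamples with $C\to\infty$, and put $L=C\lambda$. Then $D\geq L$ and $|V|>D/2$. By (U2), $B(X,X')=o(D^2)$ for all sets of size $O(D)$. Write $X\approx X'$ if $|X\triangle X'|=o(D)$, and call two sets \emph{almost disjoint} if they share $o(D)$ vertices.

Place the vertices around a circle, in a topological order of a semi-transitive orientation of $H$. A $4$-cycle whose vertices appear in circular order is a directed path with adjacent ends. This gives the following rule.
\begin{enumerate}[(C)]
\item Two vertices with a common neighbor on each of the two arcs between them are adjacent.
\end{enumerate}
Hence two nonadjacent vertices are joined by a \emph{free arc}, one containing no common neighbor. In particular they are at distance at most $2D+1$ along the circle.

Choose $S\subseteq V$ to maximize
$$ \Psi(S)=\tfrac12|S|^2+2B(S,S)-6e_H(S), $$
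and define $x\geq0$ by $\Psi(S)=x^2/2$. A set $X$ of size $O(D)$ is \emph{thin} if $e_H(X)=o(D^2)$. By maximality, a thin set has at most $x+o(D)$ vertices. Call it \emph{full} if it has $x+o(D)$ vertices. We will show that the vertices of $S$ have average gain less than $L$.

\smallskip\noindent\emph{Step 1: the gain of one vertex.}
Take a regular partition of an arc $Y$ of $\Theta(D)$ vertices, possibly the whole circle. Call $w$ \emph{typical} if $|B(w,X)|\leq\eps|X|$ for every part $X$. By (U2), all but $o(L)$ vertices are typical, provided that $\eps\to0$ slowly.

Let $w\in Y$ be typical with all its non-neighbors in $Y$. Ignore the parts in the interval containing $w$. Let $W$ be the union of the parts in which $w$ has density less than $\delta$. Call a part \emph{mixed} if this density lies in $[\delta,1-\delta]$.

Order the parts along the circle starting from $w$. No mixed part $X$ forms a regular pair of density at least $\delta$ with both an earlier and a later mixed part. Otherwise (R) and (C) would make $w$ adjacent to all but $2\eps|X|$ vertices of $X$. So the mixed parts split into those with no such earlier partner and the rest, which have no such later partner. The two unions $M_1$ and $M_2$ are thin. By~\eqref{eq:dis}, for any set $Z$ that is $\approx$ a union of parts,
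\begin{equation}\label{eq:vertex}
\begin{split}
\gamma(w,V\setminus Z)={}&\tfrac14|M_1\setminus Z|+\tfrac14|M_2\setminus Z|-\tfrac12|W\setminus Z|\\
&-\dis\bigl(w,(M_1\cup M_2)\setminus Z\bigr)+o(D).
\end{split}
\end{equation}
In particular $\gamma(w,V\setminus Z)\leq x/2+o(D)$. Taking $Z=\emptyset$ and using $\gamma(w,V)>0$ gives $|W|\leq x+o(D)$. So $w$ has at most $3x+o(D)$ non-neighbors.

Since the lemma fails, some arc of at most $\lceil D\rceil$ vertices contains at least $L/2$ vertices with more than $D/2$ non-neighbors. Apply the above with $Y$ a neighborhood of this arc. One of these vertices is typical, so $x\geq D/6-o(D)$.

\smallskip\noindent\emph{Step 2: the set $S$ is full.}
Deleting a vertex $v$ from $S$ does not increase $\Psi$. This means that
$$ 4|N_G(v)\cap S|-(2|S|-1)-6|N_H(v)\cap S|\geq0. $$
So every $v\in S$ has fewer than $|S|/3$ neighbors in $S$. Hence $|S|\leq3D/2+2$, and $S$ lies in an arc of length $O(D)$.

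From now on, $Y$ consists of the vertices within distance $100D$ of $S$, and the partition also refines $\{S,Y\setminus S\}$. Then $S$ and every arc in $Y$ are $\approx$ unions of parts, as are all full sets considered below. We apply~\eqref{eq:vertex} only to vertices within distance $90D$ of $S$.

Comparing entries gives
\begin{equation}\label{eq:inside}
\gamma(S,S)\leq|S|^2-2A(S,S)+2e_H(S)=-\Psi(S)-4e_H(S).
\end{equation}
Also $12e_H(S)=|S|^2-x^2+o(D^2)$, so $|S|\geq x-o(D)$. Together with Step 1, these give
$$ 0\leq\gamma(S,V)\leq-\frac{x^2}2-4e_H(S)+\frac{x|S|}2+o(D^2)=-\frac{(|S|-x)(2|S|-x)}6+o(D^2). $$
Thus $|S|=x+o(D)$, and $S$ is full.

\smallskip\noindent\emph{Step 3: the layers.}
Let $Z,Z',Z''$ be pairwise almost disjoint full sets. A typical vertex \emph{fits} $(Z;Z',Z'')$ if, with $o(D)$ exceptions, its non-neighbors are the vertices of $Z$ together with its $G$-non-neighbors in $Z'\cup Z''$. We then also say that it fits $Z$.

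If $Z$ is full, then almost every $w\in Z$ is typical and has $o(D)$ neighbors in $Z$, so $\gamma(w,Z)=-x/2+o(D)$. For such $w$, equation~\eqref{eq:vertex} and $\gamma(w,V)>0$ force $w$ to fit $(Z;M_1\setminus Z,M_2\setminus Z)$.

A vertex fitting $Z$ is adjacent, up to $o(D)$ vertices, to at least three quarters of the vertices outside $Z$ in any arc. This has the following consequence.
\begin{enumerate}[(F)]
\item If $w$ fits $Z$, $w'$ fits $Z'$, and $w,w'$ are nonadjacent, then their free arc has only $o(D)$ vertices outside $Z\cup Z'$.
\end{enumerate}

Fix $w$ fitting a full set $Z$, and apply (F) to its non-neighbors that fit $Z$. The longest resulting arc on each side of $w$ together form an arc $\approx Z$. So every full set is $\approx$ an arc.

Now let $w$ lie in the arc of $Z$ and fit $(Z;Z',Z'')$. It has a non-neighbor in the arc of $Z'$ that fits $Z'$. By (F), the arcs of $Z$ and $Z'$ abut, up to $o(D)$ vertices. The same holds for $Z''$. Thus $Z'$ and $Z''$ are $\approx$ the arcs of $\lfloor x\rfloor$ vertices on the two sides of $Z$.

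Let $V_0\approx S$ be an arc of $\lfloor x\rfloor$ vertices, and let the \emph{layer} $V_i$ be its rotation by $i\lfloor x\rfloor$ steps. By induction, for $|i|\leq30$ the layer $V_i$ is full and almost all of its vertices fit $(V_i;V_{i-1},V_{i+1})$.

The layers may wrap around the circle. However, three consecutive layers are almost disjoint. Moreover, two layers that are not almost disjoint share a vertex fitting both, so they are $\approx$ each other. Since $G$ has density $3/4+o(1)$ between any two sets of size $\Theta(D)$, we also obtain the following.
\begin{enumerate}[(N)]
\item If $P\subseteq V_i$ has size $\Omega(D)$, then all but $o(D)$ vertices outside $V_i$ have a neighbor in $P$.
\end{enumerate}

\smallskip\noindent\emph{Step 4: every relevant typical vertex fits a layer.}
Call a vertex \emph{relevant} if it lies in $S$ or has a non-neighbor in $S$. Let $w$ be typical and relevant. Each vertex of $S$ has a non-neighbor in $V_0$, so $w\in V_j$ for some $|j|\leq25$. We claim that $w$ fits some $(V_i;V_{i-1},V_{i+1})$ and lies within distance $o(D)$ of $V_i$.

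Let $a\geq j$ be least such that $w$ has $\Omega(D)$ neighbors in $V_a$, where in $V_j$ we count only vertices after $w$. Define $b\leq j$ symmetrically. If $w$ had $o(D)$ neighbors in two consecutive layers, Step 1 would give $\gamma(w,V)\leq-x+x/2+o(D)<0$. So $a$ and $b$ exist, and $a-b\leq2$. Let $P\subseteq V_b$ and $Q\subseteq V_a$ be the two sets of neighbors.

Suppose that $a-b\leq1$. Almost every pair in $P\times Q$ has a common neighbor in $V_{a+1}$, and $w$ is a common neighbor on the other arc. By (C), almost all these pairs are edges. This is impossible, because each layer is thin and $H$ agrees with $G$ on almost all pairs between consecutive layers.

Hence $a=b+2$. Put $i=b+1$. By (N), all but $o(D)$ vertices outside $V_{i-1}\cup V_i\cup V_{i+1}$ have neighbors in both $P$ and $Q$. By (C), they are adjacent to $w$. Therefore
$$ 0<\gamma(w,V)=-\tfrac x2+\tfrac x4+\tfrac x4-\dis(w,V_{i-1}\cup V_{i+1})+o(D), $$
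and $w$ fits $(V_i;V_{i-1},V_{i+1})$. If $j=i+1$, then $w$ has $o(D)$ neighbors in the portion of $V_j$ before it, by the choice of $b$. That portion therefore has size $o(D)$. The case $j=i-1$ is symmetric, and the claim follows.

\smallskip\noindent\emph{Step 5: the final count.}
For $i\in\{-1,0,1\}$, let $T_i$ be the set of typical relevant vertices that fit $V_i$. Every typical $v\in S$ lies in $T_0$, since it has fewer than $|S|/3$ neighbors in $S$. Such a $v$ is adjacent to every typical relevant $w$ outside $T_{-1}\cup T_0\cup T_1$. Indeed, each arc between $v$ and $w$ contains almost all of $V_1$ or of $V_{-1}$, so neither arc can be free by (F).

Next let $u,v\in T_1$ be adjacent. Name them so that, apart from $o(D)$ vertices, the circular order is $V_0,u,v,V_2$. Suppose that $v$ has $\Omega(D)$ $G$-neighbors in $V_2\setminus N_G(u)$. Then $\Omega(D)$ vertices of $V_2$ are adjacent to $v$ but not to $u$. By (N), one of them has a neighbor in $N_H(u)\cap V_0$, contradicting (C). By (U2), this leaves only $O(\lambda)$ possibilities for $v$ once $u$ is given. Hence $e_H(T_1)=O(\lambda D)$, and likewise $e_H(T_{-1})=O(\lambda D)$.

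Let $T$ be $T_1\setminus S$ or $T_{-1}\setminus S$. Applying (U1) to $S\cup T$, and then the maximality of $S$, we get
\begin{align*}
\gamma(S,T)&\leq\tfrac14|S||T|-B(S,T)\\
&\leq\tfrac18\bigl(|S|^2+|T|^2\bigr)+\tfrac12\bigl(B(S,S)+B(T,T)\bigr)+O(\lambda D)\\
&=\tfrac14\bigl(\Psi(S)+6e_H(S)+\Psi(T)+6e_H(T)\bigr)+O(\lambda D)\\
&\leq\tfrac12\Psi(S)+\tfrac32e_H(S)+O(\lambda D).
\end{align*}
Each $w\in T_0\setminus S$ has $\gamma(w,S)=-x/2+o(D)<0$. All remaining nonedges meeting $S$ have an atypical end, so there are $o(LD)$ of them. Adding~\eqref{eq:inside} gives
$$ L|S|\leq\gamma(S,V)\leq-e_H(S)+o(LD). $$
This contradicts $|S|=\Omega(D)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:kword}}

Put $\sigma_{uv}=1$ for the edges of $G$ and $\sigma_{uv}=-1$ for its nonedges. Write $d(H)=|E(G)\triangle E(H)|$.

\subsection{The upper bound}
We use a switching argument in the style of Erd\H{o}s and Spencer~\cite{ES}. Let $m=\max\{1,\lfloor k/2\rfloor-1\}$. Partition $V$ into a set $Y$ of size $\lfloor n/2\rfloor$ and nearly equal sets $X_1,\dots,X_m$. For a uniformly random $S_i\subseteq X_i$ and any $y\in Y$, we have $\mathbb E|\sigma(y,S_i)|=\Omega(\sqrt{|X_i|})$. So we can fix the sets $S_i$ with
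$$ \Sigma:=\sum_{i=1}^m\sum_{y\in Y}|\sigma(y,S_i)|=\Omega(\sqrt k\,n^{3/2}). $$
Let $S=\bigcup_iS_i$ and $Z=V\setminus(S\cup Y)$. Let $H_1$ join $y\in Y$ to all of $S_i$ whenever $\sigma(y,S_i)>0$, and have no other edges. Let $H_2$ contain all pairs except those between $S$ and $Y$.

In a concatenation of permutations, two letters alternate exactly when they have the same order in every permutation. So $H_1$ is represented by the following $m+2$ permutations:
\begin{itemize}
\item the sets $S,Y,Z$ in this order;
\item the sets $Z,S,Y$, each internally reversed;
\item for each $i$, the set $S\setminus S_i$, the non-neighbors of $S_i$ in $Y$, the set $S_i$, the rest of $Y$, and $Z$.
\end{itemize}
When $m=1$, the graph $H_1$ is complete bipartite apart from isolated vertices, and two permutations suffice. Two permutations also suffice for $H_2$, $K_n$ and $\overline{K_n}$. Repeating a permutation if necessary, all four graphs lie in $\hkword$. Finally,
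$$ d(H_1)+d(K_n)=\tbinom n2-\tfrac12\bigl(\Sigma+\sigma(S,Y)\bigr),\qquad d(H_2)+d(\overline{K_n})=\tbinom n2+\sigma(S,Y). $$
Twice the first identity plus the second shows that one of the four distances is at most $\frac12\binom n2-\Sigma/6$.

\subsection{The lower bound}
Let $G=G(n,1/2)$. If $\eta(H)$ is the $\pm1$ edge vector of $H$, then $d(H)=\frac12\binom n2-\frac12\langle\sigma,\eta(H)\rangle$, where the inner product runs over unordered pairs. We bound its maximum by chaining.

For each $j$, divide the $kn$ positions of a word into $2^j$ blocks of consecutive positions, each of length at most $\lceil kn/2^j\rceil$. Choose these divisions to be nested. The \emph{$j$-sketch} of a word records the block of each copy of each letter. There are at most $2^{jkn}$ such sketches, and for large $j$ the sketch determines the word.

Two words with the same $j$-sketch give graphs that differ only on pairs of letters with copies in a common block. There are at most $k^2n^2/2^j$ such pairs. Fix one word for each sketch, and let $H_j$ be the graph of the word chosen for the $j$-sketch of a given word. Then $\eta(H_j)-\eta(H_{j-1})$ takes at most $2^{jkn}$ values, each of squared length $O(k^2n^2/2^j)$.

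For any $t\geq2$ vectors of length at most $\rho$, the expected maximum of their inner products with $\sigma$ is $O(\rho\sqrt{\log t})$. Starting from $j_0=\lceil2\log_2k\rceil$, we obtain
\begin{align*}
\mathbb E\max_{H\in\hkword}\langle\sigma,\eta(H)\rangle
&=O\Bigl(n\sqrt{j_0kn}+\sum_{j>j_0}kn2^{-j/2}\sqrt{jkn}\Bigr)\\
&=O\bigl(\sqrt{k\log k}\,n^{3/2}\bigr).
\end{align*}

\section{Proof of Theorem~\ref{thm:comp}}

\subsection{The upper bound}
We perturb the optimal partition found in~\cite{KM}. Let $K$ have four vertices, with gray edges forming the path $1234$ and all other edges black. A graph conforming to $K$ is transitively oriented by the indices.

If $\bar e<n^2/10$, make $G$ complete. Otherwise apply Lemma~\ref{lem:edit} with $\x=\frac16(1,2,2,1)$ and $\ba=(1,1,-1,-1)$. Here $\|\x\|^2=\x^TQ\x=5/18$, $\alpha=4$ and $\beta=6$. Hence $\Dist(G,\hcomp)\leq\frac5{18}\binom n2-\Omega(n^{4/3})$.

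\subsection{The lower bound}
In this section $B=A-\frac23J$. The following proposition is proved in Appendix~\ref{sec:constr}.

\begin{proposition}\label{prop:comp}
There is a graph on $n$ vertices with $B\succeq-O(n^{1/3})I$, $\|B\|=O(n^{2/3})$ and $\bar e\geq n^2/6-O(n^{4/3})$.
\end{proposition}

Let $G$ be this graph. By~\eqref{eq:gain}, it suffices to show that every comparability graph $H$ has gain at most $n^2/36+O(n^{4/3})$. Suppose that along some sequence the gain is at least $n^2/36+\omega n^{4/3}$ with $\omega\to\infty$.

Restrict both graphs to a set $V$ maximizing $\gamma(V)-|V|^2/36$, and put $N=|V|$. Then
\begin{equation}\label{eq:counter}
\gamma(V)\geq N^2/36+\omega n^{4/3},\qquad\gamma(w,V)\geq N/18-1\quad\text{for all }w\in V.
\end{equation}
In particular $\|B\|=o(N)$. Fix a poset with comparability graph $H$.

\begin{lemma}\label{lem:layers}
All but $o(N)$ vertices can be partitioned into layers $V_1,\dots,V_\ell$ with $|V_i|=(x_i+o(1))N$, where
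$$ (x_i)=\tfrac16(1,2,2,1)\quad\text{or}\quad(x_i)=\tfrac16(t,1+t,2,2-t,1-t)\ \text{ with }0<t<1, $$
such that the following hold with $o(N^2)$ exceptional pairs. Each layer is an antichain. For $u\in V_i$ and $v\in V_{i+1}$, we have $u<v$ if $uv\in E(G)$, and otherwise $u,v$ are incomparable. For $u\in V_i$ and $v\in V_j$ with $j\geq i+2$, we have $u<v$.
\end{lemma}

\begin{proof}
Order $V$ by a linear extension and take a regular partition. Call a regular pair \emph{white} if its density is less than $\delta$, \emph{black} if it exceeds $1-\delta$, and \emph{gray} otherwise. For a part $u$, let $\Gamma^+(u)$ and $\Gamma^-(u)$ be its later and earlier gray partners, and let $W(u)$ be its white partners. Let $g^+(u)$, $g^-(u)$ and $h(u)$ be the fractions of $V$ that these cover. We omit $o(1)$ terms in this proof, also in containments.

Suppose that $u,v,v'$ occur in this order and that $(u,v)$ and $(v,v')$ are regular and not white. By (R) and transitivity, $(u,v')$ has density at least $1-2\eps$, so it is neither white nor gray. It follows that for $v\in\Gamma^+(u)$,
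\begin{equation}\label{eq:white}
\Gamma^+(u)\subseteq W(v),\qquad\Gamma^-(v)\subseteq W(u).
\end{equation}
The average of $\gamma$ is at most $1/3$ on a gray pair, $0$ on a black pair and $-1/3$ on a white pair. So~\eqref{eq:counter} gives, for every part $u$,
\begin{equation}\label{eq:marginal}
g^+(u)+g^-(u)\geq h(u)+\tfrac16.
\end{equation}

Let $\Delta$ be the maximum of all values $g^\pm(u)$. The last part $v$ has $g^+(v)=0$, so by~\eqref{eq:marginal} there is $u\in\Gamma^-(v)$. Then~\eqref{eq:white} and~\eqref{eq:marginal} give
$$ g^-(v)\geq g^+(u)+\tfrac16,\qquad g^+(u)+g^-(u)\geq g^-(v)+\tfrac16. $$
Hence $\Delta\geq g^-(u)\geq1/3$.

Now let $u$ be a member of a set $\Gamma^\pm(\cdot)$ attaining $\Delta$. Then $h(u)\geq\Delta$, so $g^\pm(u)\geq1/6$. Take any $u_\pm\in\Gamma^\pm(u)$. By~\eqref{eq:white} and~\eqref{eq:marginal},
$$ g^\pm(u_\pm)\geq g^\pm(u)+\tfrac16-g^\mp(u_\pm). $$
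The five sets
$$ \Gamma^-(u_-),\quad\Gamma^-(u),\quad W(u),\quad\Gamma^+(u),\quad\Gamma^+(u_+) $$
are disjoint. Together they cover a fraction at least
$$ 2\bigl(g^+(u)+g^-(u)\bigr)+\tfrac13-2\Delta+h(u)\geq3h(u)+\tfrac23-2\Delta\geq\Delta+\tfrac23\geq1. $$

So equality holds throughout, for every choice of $u_\pm$. Thus $h(u)=\Delta=1/3$, $g^+(u)+g^-(u)=1/2$, $g^\pm(u_\pm)=g^\pm(u)-1/6$ and $g^\mp(u_\pm)=1/3$. The last equality and~\eqref{eq:white} give $\Gamma^\mp(u_\pm)=W(u)$. Since the five sets cover $V$, the set $\Gamma^\pm(u_\pm)$ does not depend on $u_\pm$.

Take the five sets as layers, dropping an end layer if it has size $o(N)$. Their sizes are as stated. Almost all pairs of parts within a layer are white, and almost all pairs in consecutive layers are gray and directed upward. The claim for $j\geq i+2$ follows by transitivity.

With $x_i=0$ outside $1\leq i\leq\ell$, both possible lists of sizes satisfy
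\begin{equation}\label{eq:balance}
x_{i-1}+x_{i+1}-x_i=\tfrac16\qquad(1\leq i\leq\ell).
\end{equation}
By~\eqref{eq:dis}, $\gamma(V)$ is therefore at most $N^2/36+o(N^2)$ minus the number of pairs in consecutive layers on which $G$ and $H$ disagree. By~\eqref{eq:counter}, that number is $o(N^2)$.
\end{proof}

Put $V_i=\emptyset$ outside $1\leq i\leq\ell$. Choose $\eta\to0$ with $\eta^2\omega\to\infty$, and call $w$ \emph{typical} if $|B(w,V_i)|\leq\eta N$ for all $i$. For any set $X$,
\begin{equation}\label{eq:mixing}
\sum_wB(w,X)^2\leq\|B\|^2|X|=O(n^{4/3}N).
\end{equation}
So only $o(\omega n^{4/3})$ pairs contain an atypical vertex.

Say that $w$ has \emph{type $i$} if the following holds with $o(N)$ exceptions. The elements below $w$ are its $G$-neighbors in $V_{i-1}$ and all of the lower layers. The elements above $w$ are its $G$-neighbors in $V_{i+1}$ and all of the higher layers.

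\begin{lemma}\label{lem:types}
Every typical vertex has a type. It lies in $\{0,\dots,5\}$ if $\ell=4$, and in $\{1,\dots,5\}$ if $\ell=5$.
\end{lemma}

\begin{proof}
Let $a$ be least such that $w$ is below $\Omega(N)$ vertices of $V_a$, with $a=\ell+1$ if there is no such layer. Let $b$ be greatest such that $w$ is above $\Omega(N)$ vertices of $V_b$, with $b=0$ if there is none.

Everything below $w$ is below everything above $w$. Since $G$ has density $2/3+o(1)$ between sets of linear size, Lemma~\ref{lem:layers} gives $a\geq b+2$ when both layers exist. Lemma~\ref{lem:layers} and transitivity also show that $w$ is below almost all of $V_j$ for $j>a$, and above almost all of $V_j$ for $j<b$. Hence
$$ \gamma(w,V)=\tfrac13\xi N-\dis(w,V_a\cup V_b)+o(N),\qquad\text{where }\xi=x_a+x_b-\sum_{b<i<a}x_i. $$
By~\eqref{eq:counter}, we have $\xi\geq1/6$.

Three consecutive layers hold more than half of $V$, so $a-b\geq4$ would give $\xi<0$. If $a-b=3$, then~\eqref{eq:balance} gives $\xi=1/3-x_{b+1}-x_{b+2}<1/6$. If $a-b=2$, then $\xi=1/6$. If $a-b=1$, then $a=1$ or $b=\ell$, so $\xi$ is $x_1$ or $x_\ell$; this forces $\ell=4$ and $\xi=1/6$.

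In the surviving cases, $\dis(w,V_a\cup V_b)=o(N)$. So $w$ has type $b+1$ if $a-b=2$, and type $0$ or $5$ if $a-b=1$.
\end{proof}

Let $T_i$ be the set of typical vertices of type $i$, and put $t_i=|T_i|$. If $u\in T_i$ and $v\in T_j$ with $j\geq i+2$, then $u$ is below, and $v$ is above, at least a $2/3-o(1)$ fraction of the nonempty layer $V_{i+1}$. Thus $u<v$.

Next suppose that $u<v$ both lie in $T_i$. If $V_{i+1}\neq\emptyset$, then $v$ has only $o(N)$ $G$-neighbors in $V_{i+1}\setminus N_G(u)$, because everything above $v$ is above $u$. This set has linear size. By~\eqref{eq:mixing}, there are $O(n^{4/3}/N)$ such $v$ for each $u$. If $V_{i+1}=\emptyset$, argue symmetrically with $V_{i-1}$. Hence $e_H(T_i)=O(n^{4/3})$.

Combining these facts, and summing over all integers $i$, we obtain
\begin{align*}
\gamma(V)&\leq\sum_i\Bigl(\tfrac13t_it_{i+1}-B(T_i,T_{i+1})-\tfrac16t_i^2-B(T_i,T_i)\Bigr)+o(\omega n^{4/3})\\
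&=\sum_i\Bigl(\tfrac13t_it_{i+1}-\tfrac16t_i^2\Bigr)-\tfrac12\sum_iB(T_i\cup T_{i+1},T_i\cup T_{i+1})+o(\omega n^{4/3}).
\end{align*}
The term involving $B$ is at most $O(n^{4/3})$, because $B\succeq-O(n^{1/3})I$.

To bound the first sum, let $A_6$ be the adjacency matrix of the $6$-cycle. The matrix $J+6I-6A_6$ has eigenvalues $0,0,0,12,12,18$. Evaluating its quadratic form at the nonnegative vector $(t_0,\dots,t_5)$ shows that the first sum is at most $N^2/36$. So $\gamma(V)\leq N^2/36+o(\omega n^{4/3})$. This contradicts~\eqref{eq:counter} and proves Theorem~\ref{thm:comp}.

\section{Remarks}

\subsection{Random graphs are not extremal}
Let $G=G(n,p)$ with $0.1\leq p\leq0.9$. Choosing signs greedily gives, with high probability, a vector $\y\in\{\pm1\}^n$ with $\y^TA\y\leq-\Omega(n^{3/2})$. In Lemma~\ref{lem:edit} we have $\y^TM\y\leq(\alpha+\beta)\y^TA\y+\beta n$. So our editing procedures give
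$$ \Dist(G,\hword)\leq\frac{n^2}8-\Omega(n^{3/2}),\qquad\Dist(G,\hcomp)\leq\frac{5n^2}{36}-\Omega(n^{3/2}). $$
For other $p$, the empty or the complete graph is closer still. By Theorems~\ref{thm:word} and~\ref{thm:comp}, every $G(n,p)$ therefore misses both maxima by $\Omega(n^{3/2})$ with high probability.

\subsection{The remaining gap for $\hword$}
We were not able to prove the following.

\begin{conjecture}
$\Dist(n,\hword)=n^2/8-\Theta(n^{4/3})$.
\end{conjecture}

Complements of Denniston's graphs~\cite{Den} of density about $1/4$ satisfy (U1) with $\lambda=O(n^{1/3})$. However, they contain cliques of order $n^{2/3}$ and so violate (U2). Appendix~\ref{sec:constr} removes such dense sets at the cost of raising the exponent from $1/3$ to $2/5$. A version of Lemma~\ref{lem:scale} assuming only (U1) would give the conjecture up to a logarithmic factor.

\appendix

\section{The two constructions}\label{sec:constr}

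Both constructions use a description of the Denniston-type graphs of~\cite{Den,DHJP} by unit vectors. Let $r$ be a prime power and let $\psi$ be a nontrivial additive character of $\FF_r$. For $u=(x,y,t)\in\FF_r\times\FF_{r^2}\times\FF_r$, define
$$ \varphi_\psi(u)=\tfrac1r\bigl(\psi(xb^{r+1}+y^rb+yb^r+t)\bigr)_{b\in\FF_{r^2}}. $$
Vectors with the same $x$ and different $y$ are orthogonal. For $\xi\neq0$ we have $\sum_b\psi(\xi b^{r+1})=1-(r+1)=-r$. Completing the square therefore gives, for $x\neq x'$,
\begin{equation}\label{eq:gauss}
r\langle\varphi_\psi(u),\varphi_\psi(u')\rangle=-\psi\Bigl(t-t'-\frac{(y-y')^{r+1}}{x-x'}\Bigr).
\end{equation}
We also use the standard fact that a symmetric $m\times m$ matrix whose entries above the diagonal are independent, bounded and centered, and whose diagonal is bounded, has norm $O(\sqrt m)$ with positive probability.

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
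Let $r$ be the least power of $3$ with $r^3\geq n$. As vertices take $n$ distinct pairs $(x,y)$, each with an independent uniform $t$. Put
$$ \kappa_{uv}=\tfrac{2r}3\,{\rm Re}\,\langle\varphi_\psi(u),\varphi_\psi(v)\rangle. $$
Then $\kappa\succeq0$. Also $\|\kappa\|\leq r^2$, since the vectors lie in $r$ orthonormal bases. We have $\mathbb E\,\kappa(V,V)={\rm tr}\,\kappa\leq rn$, so we can fix the values $t$ with $\kappa(V,V)\leq rn$.

If $u$ and $v$ have different $x$, then $\kappa_{uv}\in\{1/3,-2/3\}$ by~\eqref{eq:gauss}. Join them when $\kappa_{uv}=1/3$. On each class with a common $x$, which has at most $r^2$ vertices, place a graph with $\|A-\frac23J\|=O(r)$. Then $\|B-\kappa\|=O(r)$, and all three claims follow.
\end{proof}

The second construction needs two known results. First, for $r$ a power of $4$ there are $r/2$ orthonormal bases of $\RR^r$ that are \emph{mutually unbiased}, meaning that vectors from different bases have inner product $\pm r^{-1/2}$. They come from Kerdock sets~\cite{CCKS}.

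Second, we use the following consequence of a theorem of Tropp~\cite[Theorem~1.1]{Tro}. Let $E$ be a symmetric $N\times N$ matrix with entries at most $\mu$ in absolute value and columns of length at most $\nu$. If $R$ contains each index independently with probability $\theta$, then the principal submatrix $E[R]$ satisfies
\begin{equation}\label{eq:tropp}
\mathbb E\|E[R]\|=O\bigl(\mu\log N+\nu\sqrt{\theta\log N}+\theta\|E\|\bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:word}]
We build a large graph and sample from it.

\smallskip\noindent\emph{The large graph.}
Let $r$ be the least power of $4$ with $r^5\geq n$. Let $\psi_1,\psi_2,\psi_3$ be nontrivial characters of $\FF_r$ with $\psi_1\psi_2\psi_3=1$; they are real. Let $\mathcal K$ be the union of $r/2$ mutually unbiased bases of $\RR^r$. Put
$$ \Omega=(\FF_r\times\FF_{r^2}\times\FF_r)\times\mathcal K^3,\qquad N=|\Omega|=r^{10}/8. $$
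For $u=(u_0,a_1,a_2,a_3)\in\Omega$ and $\{i,j,l\}=\{1,2,3\}$ with $j<l$, define
$$ \Phi_i(u)=\varphi_{\psi_i}(u_0)\otimes a_j\otimes a_l\in\RR^{r^4},\qquad\kappa_{uv}=\frac{r^2}4\sum_{i=1}^3\langle\Phi_i(u),\Phi_i(v)\rangle. $$
Then $\kappa\succeq0$, and summing over $t$ shows that $\kappa(\Omega,\Omega)=0$.

Call a pair $u,v$ \emph{bad} if they have the same $x$, or if for some $i$ their coordinates $a_i$ lie in the same basis. For any other pair, the three numbers $r^2\langle\Phi_i(u),\Phi_i(v)\rangle$ are $\pm1$, and their product is $-1$ by~\eqref{eq:gauss}. So $\kappa_{uv}\in\{1/4,-3/4\}$, and we join $u,v$ when $\kappa_{uv}=1/4$. Join bad pairs independently with probability $3/4$. Fix an outcome in which $B=A-\frac34J$, with its entries outside the bad pairs set to zero, has norm $O(\sqrt N)$.

The matrix $E=B-\kappa$ is supported on the bad pairs, and its entries are $O(r^2)$. Badness is a union of four equivalence relations. Any intersection of some of them has classes of size $N'\leq2N/r$. On such a class, the vectors $\Phi_i(u)$ form a union of orthonormal bases. Their Gram matrix thus has norm $N'/r^4$ and columns of squared length $N'/r^4$. By inclusion--exclusion, $\|E\|=O(N/r^3)$, and the columns of $E$ have length $O(\sqrt{N/r})$.

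\smallskip\noindent\emph{A fourth moment.}
Consider $m\leq d$ mutually unbiased bases of $\RR^d$. The matrices $aa^T-I/d$ coming from different bases are orthogonal, and within one basis their Gram matrix is $I-J/d$. So for a unit vector $f$ we have $\sum_a(\langle f,a\rangle^2-1/d)^2\leq1$. Consequently the mean of $\langle f,a\rangle^4$ is at most $2/(md)$.

Such bounds multiply under tensor products. Indeed, write $f=\sum_jf_j\otimes e_j$ with $(e_j)$ orthonormal, apply the bound in the second factor, and then apply Minkowski's inequality to $\sum_j\langle f_j,a\rangle^2$. Hence, for all $f$ and $i$,
\begin{equation}\label{eq:fourth}
\frac1N\sum_{u\in\Omega}\langle f,\Phi_i(u)\rangle^4\leq\frac2{r^3}\Bigl(\frac4{r^2}\Bigr)^2\|f\|^4=\frac{32}{r^7}\|f\|^4.
\end{equation}

\smallskip\noindent\emph{The sample.}
Let $R\subseteq\Omega$ contain each vertex independently with probability $\theta=2n/N$. By~\eqref{eq:tropp} and Markov's inequality, there is an integer $\lambda_0=\Theta(r^2\log n)$ such that, with probability at least $1/2$,
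$$ \|E[R]\|\leq\lambda_0,\qquad\kappa(R,R)\leq20nr^2,\qquad n\leq|R|\leq3n. $$
This gives (U1) with $\lambda_0$, and also $B(R,R)=O(\lambda_0n)$.

For (U2) we use a union bound in the spirit of Alon and R\"odl~\cite{AR}. Put $\lambda_1=2\lambda_0\lceil\log n\rceil$. For $X\subseteq\Omega$ of size $\lambda_0$, let $f_i=\sum_{u\in X}\Phi_i(u)$. For $\eta\in\{1,\frac12,\frac14,\dots\}$, let
$$ Z(X,i,\eta)=\bigl\{v\notin X:|\langle f_i,\Phi_i(v)\rangle|>\eta\|f_i\|/r\bigr\}. $$
By~\eqref{eq:fourth}, the expected size of $Z(X,i,\eta)\cap R$ is at most $64r^2/\eta^4$. So this size exceeds $\lambda_1/\eta^4$ with probability at most $\exp(-\lambda_1/\eta^4)$, independently of whether $X\subseteq R$. The expected number of sets $X\subseteq R$ is at most $(2n)^{\lambda_0}$. Hence, with probability $1-o(1)$, we have $|Z(X,i,\eta)\cap R|\leq\lambda_1/\eta^4$ for all $X\subseteq R$, $i$ and $\eta$. Fix $R$ with all these properties.

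Let $X\subseteq R$ have size $\lambda_0$. Then $r^2\|f_i\|^2\leq4\kappa(X,X)\leq8\lambda_0^2$. Suppose that $v\in R\setminus X$ has $|B(v,X)|>\eps\lambda_0$. One possibility is $|E(v,X)|>\eps\lambda_0/2$, which holds for at most $4\lambda_0/\eps^2$ vertices since $\|E[R]\|\leq\lambda_0$. Otherwise $|\kappa(v,X)|>\eps\lambda_0/2$, and then $|\langle f_i,\Phi_i(v)\rangle|>\eps\|f_i\|/(6r)$ for some $i$. So, including the vertices of $X$, only $O(\lambda_1/\eps^4)$ vertices of $R$ have $|B(v,X)|>\eps\lambda_0$.

Now let $X\subseteq R$ be larger, and let $Q$ be the set of $v\in R$ with $B(v,X)>\eps|X|$. By averaging, some $X'\subseteq X$ of size $\lambda_0$ has $B(Q,X')\geq\eps\lambda_0|Q|$. Then at least $\eps|Q|/2$ vertices have $B(v,X')>\eps\lambda_0/2$. So $|Q|=O(\lambda_1/\eps^5)$. Negative deviations are handled in the same way.

Thus $R$ induces a $\lambda$-uniform graph with $\lambda=O(\lambda_1)=O(n^{2/5}\log^2n)$. Its edge density is at most $3/4+O(\lambda_0/n)$. An $n$-vertex induced subgraph of no greater density is the required graph.
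\end{proof}

\end{document}
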